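\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pf}{\mathcal P}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\erf}{erf}

\title{On the $L^p$--$L^q$ extremals of heat and Gaussian kernels\\ on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the $L^p\to L^q$ norm, $1<p<q<\infty$, of the Dirichlet heat semigroup of a convex set, with a convex potential and log-concave weights. In every dimension and for all real exponents, each positive solution of the Euler--Lagrange equation is a strongly log-concave maximizer, unique up to the translations that preserve the data. On bounded sets the power method converges from every nonnegative initial datum, at an explicit rate.

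\medskip
\noindent\textsc{Keywords:} heat kernel, Gaussian kernels, $\Pf$-function, log-concavity, uniqueness

\noindent\textsc{MSC 2020:} 35K08, 35B50, 45G10, 26D15
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^N$, $N\ge1$, be an open convex set, possibly unbounded, and let $V:\Omega\to[0,\infty)$ be convex. We denote by $P_t=e^{t(\Delta-V)}$ the semigroup with Dirichlet conditions on $\partial\Omega$. Let $X,Y\subseteq\Omega$ be nonempty open convex sets, and let $\alpha:X\to(0,\infty)$, $\beta:Y\to(0,\infty)$ be bounded log-concave functions, extended by zero. For a fixed $t>0$ we consider the operator
\[
Kf=\alpha P_t(\beta f),\qquad K^*h=\beta P_t(\alpha h).
\]
The choice $V=0$, $\alpha=\beta=1_\Omega$ gives the Dirichlet heat kernel of $\Omega$. The choice $V=0$, $\Omega=\R^N$ gives a Gaussian kernel with log-concave weights.

For $1<p<q<\infty$ we are interested in the maximizers of
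\[
\mathcal Q(f)=\frac{\|Kf\|_{L^q(X)}}{\|f\|_{L^p(Y)}} .
\]
The Euler--Lagrange equation can be normalized as
\begin{equation}\label{EL}
Tf=f,\qquad\text{where}\quad Tf=\Big(K^*\big[(Kf)^{q-1}\big]\Big)^{\frac1{p-1}} .
\end{equation}
By a \emph{solution} we mean a nonnegative, nonzero $f\in L^p(Y)$ satisfying \eqref{EL}. Let $E$ be the space of vectors $z$ such that $\Omega+\R z=\Omega$ and $V,\alpha,\beta$ are constant on the lines parallel to $z$. We put
\begin{equation}\label{const}
a=\frac{q-p}{2t\,q(p-1)},\qquad \theta_1=\frac{q(p-1)}{p(q-1)},\qquad\theta_2=\frac pq .
\end{equation}
We prove the following classification.

\begin{thm}\label{main}
Let $1<p<q<\infty$ and let $f$ be a solution. Then:
\begin{enumerate}
\item[i)] $e^{a|y|^2/2}f(y)$ is log-concave;
\item[ii)] the solutions are exactly the functions $f(\cdot+z)$, $z\in E$;
\item[iii)] $f$ maximizes $\mathcal Q$, and every maximizer is a scalar multiple of a solution.
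\end{enumerate}
\end{thm}

The constant $a$ is optimal, since for the free heat kernel a multiple of $e^{-a|y|^2/2}$ is a solution. On bounded sets the uniqueness is quantitative.

\begin{thm}\label{rate}
Let $X,Y$ have finite diameters $D_X,D_Y$. Then there is exactly one solution $f$. For every nonnegative, nonzero $g\in L^p(Y)$ and every $k\ge1$,
\[
\Lip_Y\Big(\log\frac{T^kg}{f}\Big)\le\frac{D_X}{2t(p-1)}\,\kappa^{k-1},\qquad
\kappa=\erf\Big(\frac{D_Y}{4\sqrt{t\theta_1}}\Big)\erf\Big(\frac{D_X}{4\sqrt{t\theta_2}}\Big)<1 .
\]
\end{thm}

For purely Gaussian kernels, Lieb \cite{Li} proved that the maximizers are Gaussian. His argument rotates two copies of the problem into each other, so it is not available with a domain or a general weight, and it concerns maximizers only. For general positive kernels, uniqueness and convergence of the power method $g\mapsto T^kg$ go back to Boyd \cite{Bo} when $q\le p$. When $q>p$, contraction in Hilbert's projective metric gives the same conclusion under a smallness condition \cite{GHT}, which here asks $t$ to be large compared with the diameters. Questions on the uniqueness of maximizers for convolution operators are raised in \cite{KS}. To our knowledge it was not known whether uniqueness and log-concavity persist for heat kernels on convex sets when $q>p$, although we have not seen the question posed in exactly this form.

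A special case of Theorem \ref{rate} is that, on a bounded convex domain and for each $r>1$, the equation
\begin{equation}\label{heatLE}
u=e^{t\Delta}(u^r)
\end{equation}
has exactly one positive bounded solution. With the Green operator in place of $e^{t\Delta}$ this is the Lane--Emden equation, for which uniqueness on convex domains is Dancer's conjecture \cite{Da}. In the plane that conjecture was proved for ground states in \cite{Lin,BF}, and recently for all solutions in \cite{CLPZZ,BCDT}. We do not prove it for $N\ge3$. Our result is its analogue for the heat kernel and does not imply it.

The main tool is a $\Pf$-function, in the sense of Payne and Sperb \cite{Sp}, which compares an arbitrary function with a log-concave one. We call $f\ge0$ \emph{$\lambda$-log-concave} if $e^{\lambda|x|^2/2}f$ is log-concave.

\begin{thm}\label{Pthm}
Let $\lambda>0$, and let $f$ be $\lambda$-log-concave, with $U=\{f>0\}$ a nonempty open subset of $\Omega$. Let $\phi\in C^1(U)$ be such that $g=e^\phi f\in L^1(U)$. Put
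\[
u_s=P_sf,\qquad v_s=P_sg,\qquad\phi_s=\log\frac{v_s}{u_s},\qquad\Pf_s=v_s|\nabla\phi_s|^2 .
\]
Then, pointwise in $\Omega$,
\begin{equation}\label{Pineq}
(1+2\lambda t)^2\,\Pf_t+2\int_0^tP_{t-s}\big(v_s|D^2\phi_s|^2\big)\,ds\le P_t\big(g|\nabla\phi|^2\big).
\end{equation}
\end{thm}

The computation behind \eqref{Pineq} is that of Bakry and \'Emery \cite{BE}. The idea of contracting the gradient of a logarithmic ratio against a strongly log-concave profile was used for Fisher's infinitesimal model by Calvez, Poyato and Santambrogio \cite{CPS}, and by Khudiakova, Maas and Pedrotti \cite{KMP}. Producing concave solutions through an evolution that preserves concavity follows Lee and V\'azquez \cite{LV}. In our problem the gain in \eqref{Pineq} cancels exactly the loss caused by the two powers in $T$, whatever the values of $p$ and $q$. The Hessian term then yields rigidity. For Theorem \ref{rate} we also use the two-point method of Andrews and Clutterbuck \cite{AC}; see \cite{Co} for its probabilistic counterpart for Hamilton--Jacobi equations.

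Section \ref{prel} collects the facts we need on the semigroup and on the map $T$. Section \ref{Psec} contains the proof of Theorem \ref{Pthm} and its two-point refinement. Theorems \ref{main} and \ref{rate} are proved in Section \ref{proofs}.

\section{Notation and preliminaries}\label{prel}

We write $G_s=e^{s\Delta}$ for the free heat semigroup and $\lambda_s=\lambda/(1+2\lambda s)$, so that $\partial_s\lambda_s=-2\lambda_s^2$. If $f$ is $\lambda$-log-concave, so is its product with a log-concave function, and $f^r$ is $r\lambda$-log-concave for $r>0$. If $\lambda>0$, then $f\le Ce^{-\lambda|x|^2/4}$.

\subsection{The semigroup}

Let $B$ be the Brownian motion generated by $\Delta$, and $\tau$ its exit time from $\Omega$. Then
\[
P_sF(x)=\mathbb E_x\Big[F(B_s)\,e^{-\int_0^sV(B_\sigma)d\sigma};\ \tau>s\Big].
\]
The kernel $k_s(x,y)$ of $P_s$ is symmetric, continuous and positive on $\Omega\times\Omega$, and it is bounded by the free kernel (see \cite{CZ}). Since $V$ is locally Lipschitz, $P_sF$ is a classical solution of $\partial_su=\Delta u-Vu$ for $F\in L^1$. If $F$ is bounded, comparison with a supporting half-space shows that $P_sF$ tends to zero at $\partial\Omega$.

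\begin{lem}\label{approx}
There are smooth, convex, Lipschitz functions $V_j\ge0$ on $\R^N$ whose semigroups $P^j_s$ on $\R^N$ have the following properties.
\begin{enumerate}
\item[a)] $P_s^jF\ge e^{-s/j}P_sF$ in $\Omega$, for every $F\ge0$.
\item[b)] Let $F_j\to F$ in $L^1(\R^N)$, with $F=0$ outside $\Omega$. Then $P^j_sF_j\to P_sF$ locally uniformly in $\Omega\times(0,\infty)$, together with the space derivatives up to order two.
\end{enumerate}
Statement b) also holds with $P_s$ in place of $P^j_s$.
\end{lem}

\begin{proof}
The function $W_j(x)=\inf_{y\in\Omega}\{V(y)+j|x-y|\}$ is convex and $j$-Lipschitz, and $W_j\ge j\operatorname{dist}(\cdot,\Omega)$. In $\Omega$ we have $W_j\le V$, with equality on any given compact set for large $j$. Let $V_j$ be a mollification of $W_j$ with $|V_j-W_j|\le1/j$. Then a) follows.

On $\{\tau>s\}$ we have $\int_0^sV_j(B_\sigma)d\sigma\to\int_0^sV(B_\sigma)d\sigma$. On $\{\tau\le s\}$ the path almost surely spends a positive time outside $\overline\Omega$ before time $s$, because it crosses a supporting hyperplane immediately after $\tau$. There the integral tends to $+\infty$. Hence $P_s^jF\to P_sF$ pointwise in $\Omega$. Moreover $|P^j_s(F_j-F)|\le(4\pi s)^{-N/2}\|F_j-F\|_1$. The $V_j$ are locally uniformly Lipschitz in $\Omega$, so interior Schauder estimates give b). The last assertion follows in the same way.
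\end{proof}

The next fact is due to Brascamp and Lieb \cite{BL}.

\begin{prop}\label{BLprop}
If $f$ is $\lambda$-log-concave, $\lambda>0$, then $P_sf$ and $P^j_sf$ are $\lambda_s$-log-concave.
\end{prop}

\begin{proof}
The quadratic form $\frac{|x-y|^2}{4s}+\frac\lambda2|y|^2-\frac{\lambda_s}2|x|^2$ is nonnegative. By Pr\'ekopa's theorem, $G_sf$ is therefore $\lambda_s$-log-concave. Since $(\lambda_s)_{s'}=\lambda_{s+s'}$ and $e^{-sV_j}$ is log-concave, Trotter's formula gives the claim for $P^j_s$. Lemma \ref{approx}, applied to $f1_\Omega$, gives it for $P_s$.
\end{proof}

\subsection{The map $T$}

By Young's inequality, $K:L^p\to L^q$ and $K^*:L^{q'}\to L^{p'}$ are bounded. Thus $T$ is continuous on the positive cone of $L^p(Y)$. It is homogeneous of degree $d=\frac{q-1}{p-1}>1$.

Let $g\ge0$ be nonzero and $h=(Kg)^{q-1}$. H\"older's inequality, applied to $\int gK^*h$ and to $\int hK(Tg)$, gives
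\begin{equation}\label{holder}
\mathcal Q(g)\le\frac{\|K^*h\|_{p'}}{\|h\|_{q'}}\le\mathcal Q(Tg).
\end{equation}
If $\mathcal Q(g)=\mathcal Q(Tg)$, then $Tg$ is proportional to $g$. Since $d\ne1$, $g$ is then a multiple of a solution.

Put $b=\frac{q-p}{2tp}$. From \eqref{const} one checks that
\begin{equation}\label{alg}
\frac1{1+2at}=\theta_1,\qquad\frac1{1+2bt}=\theta_2,\qquad(q-1)\theta_1a=b,\qquad d\,\theta_1\theta_2=1 .
\end{equation}
Let $\mathcal C$ be the class of $a$-log-concave functions whose positivity set is a nonempty open subset of $Y$. If $f\in\mathcal C$, Proposition \ref{BLprop} and \eqref{alg} show that $(Kf)^{q-1}$ is $b$-log-concave and that $Tf\in\mathcal C$.

Finally, if $f$ is a solution, then $(Kf)^{q-1}$ is a solution of the \emph{adjoint problem}, in which $(\alpha,\beta,p,q)$ is replaced by $(\beta,\alpha,q',p')$.

\section{The $\Pf$-function estimates}\label{Psec}

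We first compute with \emph{regular data}. This means that the semigroup is one of the $P^j_s$, that $f=G_\varepsilon f_0$ with $f_0\ge0$ integrable and nonzero, that $f$ is $\lambda$-log-concave, and that $\phi$ is smooth and bounded on $\R^N$, with bounded gradient. In this case $|\nabla f|^2/f$ is bounded, by the Cauchy--Schwarz inequality.

Differentiating the Feynman--Kac formula shows that $u,v,\nabla u,\nabla v$ are continuous on $\R^N\times[0,t]$. It also gives
\[
\frac{|\nabla u_s|^2}{u_s}\le2\sup\frac{|\nabla f|^2}f+2s^2\|\nabla V_j\|_\infty^2\sup f,
\]
and the analogous bound for $v_s$. Since $|\phi_s|\le\sup|\phi|$, the function $\Pf$ is bounded and continuous on $\R^N\times[0,t]$.

For regular and for general data alike, the potential cancels in the equation of $\phi_s$:
\begin{equation}\label{eqphi}
\partial_s\phi_s=\Delta\phi_s+2\nabla\log u_s\cdot\nabla\phi_s+|\nabla\phi_s|^2 .
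\end{equation}

\begin{proof}[Proof of Theorem \ref{Pthm}]
Consider regular data first. Differentiating \eqref{eqphi}, we get
\[
\partial_s\nabla\phi_s=\Delta\nabla\phi_s+2D^2\phi_s\,\nabla\log v_s+2D^2\log u_s\,\nabla\phi_s .
\]
By Proposition \ref{BLprop}, $D^2\log u_s\le-\lambda_sI$. Therefore
\begin{align*}
(\partial_s-\Delta+V_j)\Pf_s&=v_s\big(\partial_s-\Delta-2\nabla\log v_s\cdot\nabla\big)|\nabla\phi_s|^2\\
&=-2v_s|D^2\phi_s|^2+4v_s\langle D^2\log u_s\nabla\phi_s,\nabla\phi_s\rangle
\le-2v_s|D^2\phi_s|^2-4\lambda_s\Pf_s .
\end{align*}
So the bounded function $W_s=(1+2\lambda s)^2\Pf_s$ satisfies $(\partial_s-\Delta+V_j)W_s\le-2v_s|D^2\phi_s|^2$. Apply It\^o's formula up to the exit time from a ball, and let the radius tend to infinity. This gives \eqref{Pineq} for $P^j$.

Now take general data, and let $U'\Subset U$ be open and convex. Choose $\tilde\phi\in C_c^1(\R^N)$ equal to $\phi$ on $U'$, and smooth $\phi^j\to\tilde\phi$ in $C^1(\R^N)$. The function $f^j=G_{1/j}(f1_{U'})$ is $\lambda_{1/j}$-log-concave, so $(P^j,f^j,\phi^j)$ are regular data. In $L^1$ we have
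\[
f^j\to f1_{U'},\qquad e^{\phi^j}f^j\to g1_{U'},\qquad e^{\phi^j}f^j|\nabla\phi^j|^2\to g|\nabla\phi|^21_{U'} .
\]
By Lemma \ref{approx} b), the first term and the right-hand side of \eqref{Pineq} converge. The second term is lower semicontinuous, by Lemma \ref{approx} and Fatou's lemma. This proves \eqref{Pineq} for $f1_{U'}$ and $g1_{U'}$. We conclude in the same way by letting $U'\uparrow U$.
\end{proof}

For a nonzero $F\ge0$ with $(1+|y|)F\in L^1(\Omega)$, we set $m_F=P_t(|y|F)/P_tF$.

\begin{cor}\label{cor}
\begin{enumerate}
\item[a)] In Theorem \ref{Pthm}, $\sup_\Omega|\nabla\phi_t|\le(1+2\lambda t)^{-1}\sup_U|\nabla\phi|$.
\item[b)] For all $x,x',y,y'\in\Omega$,
\[
k_t(x,y)\,k_t(x',y')\le e^{|x-x'||y-y'|/2t}\,k_t(x',y)\,k_t(x,y').
\]
\item[c)] For $F,F'$ as above, $\big|\nabla\log(P_tF/P_tF')\big|\le(m_F+m_{F'})/2t$.
\item[d)] If $f$ is as in Theorem \ref{Pthm}, then $m_f(x)\le C+|x|$.
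\end{enumerate}
\end{cor}

\begin{proof}
Statement a) is immediate from \eqref{Pineq}.

For b), apply a) to $f=e^{-\lambda|\cdot-y'|^2/2}1_\Omega$ and $g=e^{-\lambda|\cdot-y|^2/2}1_\Omega$. Then $\log(P_tg/P_tf)$ is Lipschitz with constant $\lambda|y-y'|/(1+2\lambda t)$. Now let $\lambda\to\infty$.

For c), let $\mu$ be the probability measure proportional to $k_t(x,y)F(y)k_t(x',y')F'(y')\,dy\,dy'$. By b) and Jensen's inequality,
\[
\frac{P_tF(x')\,P_tF'(x)}{P_tF(x)\,P_tF'(x')}\ge\int e^{-|x-x'||y-y'|/2t}\,d\mu\ge\exp\Big(-\frac{|x-x'|}{2t}\big(m_F(x)+m_{F'}(x')\big)\Big).
\]
Take logarithms, divide by $|x-x'|$, and let $x'\to x$ along an arbitrary direction.

For d), take $\phi=\sqrt{1+|y|^2}$. By a), $\phi_t$ is $1$-Lipschitz, and by Jensen's inequality $m_f\le\phi_t$.
\end{proof}

On a bounded set, estimate a) can be improved by a fixed factor.

\begin{prop}\label{two}
In Theorem \ref{Pthm}, suppose that $U$ has diameter at most $D$ and that $|\nabla\phi|\le L$. Then, with $\theta=(1+2\lambda t)^{-1}$,
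\[
|\nabla\phi_t|\le L\,\theta\,\erf\Big(\frac D{4\sqrt{t\theta}}\Big).
\]
\end{prop}

\begin{proof}
Extend $\phi$ to an $L$-Lipschitz function on $\R^N$ with oscillation at most $LD$, and mollify it. By Lemma \ref{approx} b), it is enough to treat regular data with $|\phi(x)-\phi(y)|\le\omega_0(|x-y|)$, where $\omega_0(r)=L\max\{-D,\min\{r,D\}\}$.

Let $Z$ be a standard Gaussian variable and $\vartheta_s=(1+2\lambda s)^{-1}$. Define
\[
\omega(r,s)=\mathbb E\,\omega_0\big(\vartheta_sr+\sqrt{8s\vartheta_s}\,Z\big).
\]
We have $\vartheta_s'=-2\lambda\vartheta_s^2$ and $(8s\vartheta_s)'=8\vartheta_s^2$. Hence
\[
\partial_s\omega=4\omega_{rr}-2\lambda_sr\,\omega_r,\qquad\omega(0,s)=0,\qquad0\le\omega_r\le L .
\]
For a constant $C$ to be chosen, let $\eta=\delta e^{Cs}$, with $\delta>0$ so small that $\eta\le1$ on $[0,t]$. Suppose that
\[
\Psi(x,y,s)=\phi_s(x)-\phi_s(y)-\omega(|x-y|,s)-\eta\,(1+|x|^2+|y|^2)
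\]
is positive somewhere in $\R^{2N}\times[0,t]$. Then it has a positive maximum, at a point with $s>0$ and $r=|x-y|>0$. With $e=(x-y)/r$, at that point
\[
\nabla\phi_s(x)=\omega_re+2\eta x,\qquad\nabla\phi_s(y)=\omega_re-2\eta y .
\]
Consider the second derivatives of $\Psi$ along $(e,-e)$ and along $(\xi,\xi)$, where $\xi$ runs over an orthonormal basis of $e^\perp$. Their sum gives
\[
\Delta\phi_s(x)-\Delta\phi_s(y)\le4\omega_{rr}+4N\eta .
\]
The field $\mathbf b=2\nabla\log u_s$ satisfies $(\mathbf b(x)-\mathbf b(y))\cdot e\le-2\lambda_sr$. It also satisfies $\mathbf b(w)\cdot w\le M|w|$ for all $w$, where $M=\sup_{s\le t}|\mathbf b(0)|$. Inserting these facts in \eqref{eqphi}, we find
\[
0\le\partial_s\Psi\le\eta\Big(4N+(2M+4L)(|x|+|y|)+4|x|^2-C(1+|x|^2+|y|^2)\Big).
\]
This is impossible if $C$ is large in terms of $N,M,L$. So $\Psi\le0$. Letting $\delta\to0$, we obtain $|\nabla\phi_t|\le\omega_r(0,t)=L\theta\,\mathbb P\big(\sqrt{8t\theta}\,|Z|<D\big)$, which is the claim.
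\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rate}}\label{proofs}

The argument is divided into several statements. Throughout, $g$ is a solution and $h=(Kg)^{q-1}$, so that $K^*h=g^{p-1}$. In particular $g$ is bounded, and it is continuous and positive in $Y$.

\begin{lem}\label{decay}
The functions $g$, $g^p$, $h$ and $(Kg)^q$ have finite moments of all orders.
\end{lem}

\begin{proof}
Let $A(R)=\|g\|_{L^p(|y|>R)}$ and $A^*(R)=\|Kg\|_{L^q(|x|>R)}$. Split the free kernel at distance $R$ and use Young's inequality. For $R\ge1$ this gives
\[
A^*(2R)\le CA(R)+Ce^{-cR^2},\qquad A(2R)^{p-1}\le CA^*(R)^{q-1}+Ce^{-cR^2}.
\]
Hence $A(4R)\le CA(R)^d+Ce^{-cR^2}$, with new constants. Since $d>1$ and $A(R)\to0$, for each $k$ we have $A(4R)\le4^{-k}A(R)+Ce^{-cR^2}$ when $R$ is large. Therefore $A(R)$ and $A^*(R)$ are $O(R^{-k})$ for every $k$. H\"older's inequality on dyadic shells concludes the proof.
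\end{proof}

For $f\in\mathcal C$, put $u_s=P_s(\beta f)$, $v_s=P_s(\beta g)$ and $\phi_s=\log(v_s/u_s)$. Define
\[
J(f)=\int_X(Kg)^q|\nabla\phi_t|^2,\qquad
\mathcal D(f)=2\int_0^t\!\!\int_\Omega P_{t-s}(\alpha h)\,v_s\,|D^2\phi_s|^2\,dx\,ds .
\]
If $f\in T(\mathcal C)$, the powers of $\beta$ cancel in $g/f$, so $\log(g/f)\in C^1(Y)$. For such $f$ we also define
\[
I(f)=\int_Yg^p\,\Big|\nabla\log\frac gf\Big|^2 .
\]

\begin{prop}\label{mono}
For every $f\in\mathcal C$ we have
\begin{equation}\label{m1}
I(Tf)\le\theta_1^{-2}J(f)<\infty .
\end{equation}
If $f\in T(\mathcal C)$, then also
\begin{equation}\label{m2}
\theta_1^{-2}J(f)+\mathcal D(f)\le I(f).
\end{equation}
\end{prop}

\begin{proof}
By Corollary \ref{cor} c) and d), $2t|\nabla\phi_t|\le m_{\beta g}+C+|x|$. The Cauchy--Schwarz inequality gives
\[
\int_X(Kg)^qm_{\beta g}^2\le\int_Xh\,K(|y|^2g)=\int_Y|y|^2g^p .
\]
So $J(f)<\infty$, by Lemma \ref{decay}.

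Apply Theorem \ref{Pthm} with $\lambda=b$ to the pair $\alpha(Kf)^{q-1}$, $\alpha h$. Their logarithmic ratio is $(q-1)\phi_t$. At time $t$ the logarithmic ratio equals $(p-1)\log(g/Tf)$ in $Y$. Multiply \eqref{Pineq} by $\beta g$, integrate, and use the symmetry of $P_t$. We obtain
\[
\theta_2^{-2}(p-1)^2I(Tf)\le(q-1)^2J(f).
\]
By \eqref{alg}, this is \eqref{m1}.

For \eqref{m2}, apply Theorem \ref{Pthm} with $\lambda=a$ to the pair $\beta f$, $\beta g$. Multiply by $\alpha h$, integrate, and use $K^*h=g^{p-1}$.
\end{proof}

We can now prove statement i).

\begin{thm}\label{conc}
Every solution belongs to $\mathcal C$.
\end{thm}

\begin{proof}
Fix $f_0\in\mathcal C$ and let $f_k=T^kf_0$. By Proposition \ref{mono}, $I(f_1)<\infty$ and
\[
I(f_{k+1})+\mathcal D(f_k)\le I(f_k)\qquad(k\ge1).
\]
Hence $\mathcal D(f_k)\to0$. The weight $P_{t-s}(\alpha h)\,v_s$ is positive and continuous, and it does not depend on $k$. So the functions $\phi_s^k=\log\big(v_s/P_s(\beta f_k)\big)$ satisfy $D^2\phi^k_s\to0$ in $L^2_{\rm loc}(\Omega\times(0,t))$.

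By Proposition \ref{BLprop},
\[
D^2\log v_s\le-a_sI+D^2\phi_s^k .
\]
Letting $k\to\infty$ and using continuity, we get $D^2\log v_s\le-a_sI$ in $\Omega$ for $0<s\le t$. Thus $h=(\alpha v_t)^{q-1}$ is $b$-log-concave. By Proposition \ref{BLprop} and \eqref{alg}, $g=(K^*h)^{1/(p-1)}$ is $a$-log-concave.
\end{proof}

Statement ii) follows from the equality case of Proposition \ref{mono}.

\begin{thm}\label{rigid}
If $f$ and $g$ are solutions, then $g=f(\cdot+z)$ for some $z\in E$. Conversely, all these translates are solutions.
\end{thm}

\begin{proof}
The converse is clear, since $T$ commutes with the translations in $E$.

By Theorem \ref{conc}, $f=Tf\in T(\mathcal C)$. So \eqref{m1} and \eqref{m2} give
\[
\mathcal D(f)=0,\qquad J(f)=\theta_1^2I(f).
\]
Therefore $\phi_s(x)=\ell_s\cdot x+c_s$ in $\Omega$, for $0<s\le t$. As $s\to0$, $\phi_s\to\log(g/f)$ pointwise in $Y$. Hence $\log(g/f)$ is affine, with gradient $\ell_0=\lim_{s\to0}\ell_s$. Since $\int(Kg)^q=\int g^p$, the identity $J(f)=\theta_1^2I(f)$ reads $(1+2at)|\ell_t|=|\ell_0|$.

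If $\ell_0=0$, then $g=cf$, and $c=1$ by the homogeneity of $T$. Assume now that $\ell_0\ne0$. Taking the gradient of \eqref{eqphi}, we find
\[
\partial_s\ell_s=2D^2\log u_s\,\ell_s\qquad\text{in }\Omega .
\]
Since $D^2\log u_s+a_sI\le0$, the function $(1+2as)|\ell_s|$ is nonincreasing. It takes the same value at $s=0$ and $s=t$, so it is constant. This forces $(D^2\log u_s+a_sI)\ell_s=0$, and then $\ell_s=\ell_0/(1+2as)$. Put $e=\ell_0/|\ell_0|$ and $\zeta=x\cdot e$. For suitable numbers $\gamma_s$ we have
\begin{equation}\label{gauss}
\partial_e\log u_s=-a_s\zeta+\gamma_s\qquad\text{in }\Omega .
\end{equation}

We claim that $e\in E$. By \eqref{gauss}, $u_s$ cannot tend to zero at an endpoint of a segment of $\Omega$ parallel to $e$. Since $u_s$ vanishes at $\partial\Omega$, it follows that $\Omega+\R e=\Omega$. Next,
\[
V=\Delta\log u_s+|\nabla\log u_s|^2-\partial_s\log u_s .
\]
By \eqref{gauss}, on each line parallel to $e$ this is a polynomial in $\zeta$ of degree at most two. Its coefficient of $\zeta^2$ is $a_s^2+\frac12\partial_sa_s=0$. As $V\ge0$, it is constant on these lines.

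Now let $s\to0$. Then $u_s\to\beta f>0$ in $Y$, and $u_s\to0$ in $\Omega\setminus\overline Y$. The first limit shows that $\gamma_s$ converges to some $\gamma_0$. By \eqref{gauss} and the second limit, a line parallel to $e$ that meets $Y$ lies in $\overline Y$, and hence in $Y$ by convexity. On every such line,
\[
\log\beta+\Big(\log f+\frac a2\zeta^2\Big)=\gamma_0\zeta+\text{const}.
\]
Both summands on the left are concave, so both are affine. Since $\beta$ is bounded, it is constant on the line.

The functions $(Kf)^{q-1}$ and $h$ solve the adjoint problem. Their logarithmic ratio has gradient $(q-1)\ell_t$, a nonzero multiple of $e$. The same argument then shows that $\alpha$ is constant on the lines parallel to $e$. This proves the claim.

We have also shown that $f=e^{-a\zeta^2/2+\gamma_0\zeta}\psi$, with $\psi$ constant in the direction $e$. So $g=Ce^{\ell_0\cdot y}f$ is a multiple of $f(\cdot-\ell_0/a)$. Both functions are solutions, so the multiple is $1$.
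\end{proof}

It remains to prove statement iii).

\begin{thm}\label{max}
Every solution maximizes $\mathcal Q$, and every maximizer is a multiple of a solution.
\end{thm}

\begin{proof}
The kernel of $K$ is positive on $X\times Y$. So $|Kw|\le K|w|$, and equality forces $w$ to be a scalar multiple of $|w|$. Hence a maximizer is a multiple of a nonnegative maximizer. By \eqref{holder}, the latter is a multiple of a solution.

Let $f$ be a solution, and let $g_0=e^\phi f$ with $\phi\in C^1_c(\R^N)$. Such functions are dense in the positive cone of $L^p(Y)$. It is therefore enough to prove that $\mathcal Q(g_0)\le\mathcal Q(f)$.

Let $g_k=T^kg_0$. Apply Corollary \ref{cor} a) with $\lambda=a$ and then with $\lambda=b$. This gives
\[
\sup_Y\Big|\nabla\log\frac{g_{k+1}}f\Big|\le d\,\theta_1\theta_2\sup_Y\Big|\nabla\log\frac{g_k}f\Big|,
\]
and $d\,\theta_1\theta_2=1$. So the functions $\log(g_k/f)$ are uniformly Lipschitz. Fix $y_0\in Y$, and recall that $f$ has Gaussian decay. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence of $g_k/g_k(y_0)$ converges in $L^p$ to some $g_\infty>0$.

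By \eqref{holder}, the sequence $\mathcal Q(g_k)$ is nondecreasing. The continuity of $T$ then gives $\mathcal Q(Tg_\infty)=\mathcal Q(g_\infty)=\lim\mathcal Q(g_k)$. So $g_\infty$ is a multiple of a solution. By Theorem \ref{rigid}, $\mathcal Q(g_0)\le\mathcal Q(g_\infty)=\mathcal Q(f)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{rate}]
The kernel of $K$ is bounded and $X,Y$ are bounded, so $K$ is compact and $\mathcal Q$ has a maximizer. Hence a solution $f$ exists. It is unique because $E=\{0\}$, and it belongs to $\mathcal C$.

Let $g\in L^p(Y)$ now be any nonnegative, nonzero function. Integrate Corollary \ref{cor} b) against $\alpha(Kg)^{q-1}$ in $y$ and $\alpha(Kf)^{q-1}$ in $y'$. Both functions are supported in $X$, so
\[
\Lip_Y\log\frac{Tg}f\le\frac{D_X}{2t(p-1)} .
\]
Next apply Proposition \ref{two}, first with $(\lambda,U)=(a,Y)$ and then with $(\lambda,U)=(b,X)$. It shows that each further application of $T$ multiplies this Lipschitz constant by at most $d\,\theta_1\theta_2\,\kappa=\kappa$.
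\end{proof}

\begin{cor}
Let $\Omega$ be a bounded convex domain and $r>1$. Then \eqref{heatLE} has exactly one positive bounded solution, and it is $\frac{r-1}{2tr}$-log-concave.
\end{cor}

\begin{proof}
Take $V=0$, $\alpha=\beta=1_\Omega$, $q=r+1$ and $p=q'$, so that $a=\frac{r-1}{2t}$. If $u$ solves \eqref{heatLE}, then $u^r$ solves \eqref{EL}. This gives uniqueness and log-concavity. For existence, let $f$ be the solution of \eqref{EL}. The problem coincides with its adjoint, so $(Kf)^r=f$ by uniqueness. Thus $u=Kf$ solves \eqref{heatLE}.
\end{proof}

\begin{rem}
Theorem \ref{main} also covers the kernels
\[
\alpha(x)\beta(y)\exp\big(-\langle Ax,x\rangle+2\langle Mx,y\rangle-\langle Cy,y\rangle\big),
\]
when $M$ is invertible and the quadratic form in the exponent is nonpositive. Indeed, $A$ is then positive definite. The substitution $x=A^{-1/2}\xi$, $y=M^{-T}A^{1/2}\eta$ turns the exponential into $e^{-|\xi-\eta|^2}$ times a bounded log-concave function of $\eta$.
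\end{rem}

\begin{rem}
On unbounded sets there may be no solution. Take $V=0$ and $\alpha=\beta=1_\Omega$, and let $\Omega\ne\R^N$ contain arbitrarily large balls. Then $P_t$ and $G_t$ have the same norm, while $P_tf<G_tf$ for every nonzero $f\ge0$. So there is no maximizer, and by Theorem \ref{main} iii) there is no solution at all.
\end{rem}

\begin{example}
The convexity of the domain cannot be dropped. Let $N\ge2$, and let $B_+$ and $B_-=-B_+$ be unit balls with disjoint closures. Let $\Omega_\varepsilon$ be their union with the $\varepsilon$-neighbourhood of the segment joining the centres.

As $\varepsilon\to0$, the heat kernel of $\Omega_\varepsilon$ decreases almost everywhere to that of $B_+\cup B_-$. By dominated convergence, the corresponding operators converge in the $L^p\to L^q$ norm. Let $\mathcal N$ be the norm for one ball. Even functions on $\Omega_\varepsilon$ then have quotient at most $2^{1/q-1/p}\mathcal N+o(1)$, whereas the maximum of the quotient is at least $\mathcal N$. For small $\varepsilon$ a positive maximizer $f$ is therefore not even, and $f(y)$ and $f(-y)$ are two non-proportional maximizers.
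\end{example}

\end{document}
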